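\documentclass[a4paper,oneside,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[english]{babel}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\clos}{\operatorname{clos}}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[Power bounded perturbations of contractions]{Power bounded perturbations of contractions that are quasiaffine transforms of singular unitaries: finite rank is the exact threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a Hilbert space operator with $M=\sup_{n\geq0}\|T^n\|<\infty$ which is a quasiaffine transform of a singular unitary operator $U$. We prove that if $T$ differs from an arbitrary contraction by an operator of finite rank $r$, then $T$ is similar to $U$ and $\sup_{n\geq0}\|T^{-n}\|\leq M^2(2M+1)^r$. No larger ideal of perturbations has this property: similarity can fail for a perturbation of a unitary operator whose singular numbers decay at any prescribed rate. We also construct a power bounded one dimensional perturbation of a unitary operator which is not polynomially bounded, and hence is not similar to a contraction.
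\end{abstract}

\maketitle

\section{Introduction}

Throughout, Hilbert spaces are complex and separable, and operators are linear and bounded. For operators $T$ and $R$ consider the equation $XT=RX$. If it has an invertible solution $X$, then $T$ and $R$ are \emph{similar}, $T\approx R$. If it has an injective solution with dense range, then $T$ is a \emph{quasiaffine transform} of $R$, $T\prec R$. \emph{Quasisimilarity}, $T\sim R$, means that $T\prec R$ and $R\prec T$. A unitary operator is \emph{singular} if its spectral measure is carried by a set of zero Lebesgue measure. We use two classical facts. An invertible $T$ with $\sup_{n\in\mathbb Z}\|T^n\|<\infty$ is similar to a unitary operator \cite{szn47}. Two unitary operators related by $\prec$ are unitarily equivalent \cite[Proposition II.3.4]{sfbk}.

We call $T$ \emph{power bounded} if $\sup_{n\geq0}\|T^n\|<\infty$, and \emph{polynomially bounded} if there is a constant $c$ such that $\|p(T)\|\leq c\max_{|z|\leq1}|p(z)|$ for all polynomials $p$. K\'erchy \cite{ke} asked whether a power bounded $T$ that is quasisimilar to a singular unitary $U$ must be similar to $U$. This is true for contractions \cite{sfbk} and for polynomially bounded operators \cite{at}, \cite{ml}. It is also true under various restrictions on the spectral measure of $U$, see \cite{at}, \cite{g2}. Gamal' \cite{g1} found a positive result of another kind, with no restriction on $U$. She proved that if $T\prec U$, $M=\sup_{n\geq0}\|T^n\|<\infty$, and $T$ is a one dimensional perturbation of a unitary operator, then $\sup_{n\geq0}\|T^{-n}\|\leq(2M^2+1)M^5$. Her proof uses multipliers between scalar model spaces and is tied to rank one.

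This suggests two questions. How far from a contraction may $T$ be for such a theorem to hold? And are results of this kind really about power boundedness, or does power boundedness of a small perturbation already force similarity to a contraction? We answer both. Below, $s_n(K)$ are the singular numbers of $K$.

\medskip

{\bf Main Theorem.} {\it
{\rm(i)} Suppose $T=C+K$, where $\|C\|\leq1$ and $\rank K\leq r<\infty$, and $M=\sup_{n\geq0}\|T^n\|<\infty$. If $T\prec U$ or $U\prec T$ for a singular unitary operator $U$, then $T\approx U$ and
$$\sup_{n\geq0}\|T^{-n}\|\leq M^2(2M+1)^r.$$

{\rm(ii)} Suppose $\{\alpha_n\}_{n\geq1}$ is any sequence of positive numbers. Then there exist singular unitary operators $U$, $V$ and a compact operator $K$ with $s_n(K)\leq\alpha_n$ for all $n$, such that $T=V+K$ is power bounded, $T\sim U$, and $T$ is not similar to a contraction. The operator $U$ can be taken cyclic, with spectrum of zero Lebesgue measure.

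{\rm(iii)} There exists a power bounded one dimensional perturbation of a unitary operator with pure point spectrum which is not polynomially bounded.}

\medskip

Every two-sided ideal that contains an operator of infinite rank contains an operator $K$ as in (ii). Thus \emph{K\'erchy's question has a positive answer for perturbations of contractions, or of unitaries, by elements of a nonzero ideal if and only if this is the ideal of finite rank operators}. In particular, the answer is negative for the trace class. Part (i) contains both the classical result for contractions and the theorem of \cite{g1}. It also shows that every power bounded finite dimensional perturbation of a contraction splits off its singular unitary part (Theorem~\ref{split}). For polynomially bounded operators such splittings are known \cite{ml}, \cite{kvn}.

By (iii), these results do not reduce to the polynomially bounded case. Part (iii) also shows that Sz.-Nagy's problem on the similarity of power bounded operators to contractions has a negative solution already for one dimensional perturbations of unitaries. The first counterexample to that problem, due to Foguel \cite{f} (see also \cite{leb}), is a perturbation of a contraction by an operator of infinite rank. We know of no earlier counterexample with a perturbation of finite rank. The closest work seems to be that of Nikolski and Treil \cite{nt}, where a one dimensional perturbation of a unitary operator satisfies a resolvent estimate and is not similar to a normal operator.

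The plan is as follows. Section 2 contains a determinant estimate and the resulting bound on negative powers. Section 3 derives the splitting theorem. The example for (iii) is built in Section 4. In Section 5 we construct power bounded matrices whose matrix coefficients move a probability density onto a set of arbitrarily small measure. In Section 6 this step is iterated and the proof of the Main Theorem is completed.

We write $\mathbb T$, $\mathbb D$, and $m$ for the unit circle, the open unit disk, and normalized Lebesgue measure on $\mathbb T$. Multiplication by $z$ in $L^2(\mu)$ is denoted by $U_\mu$, the orthogonal projection onto $\mathcal M$ by $P_{\mathcal M}$, and the indicator of a set $J$ by $1_J$. For any operator $A$, compact or not, $s_n(A)=\inf\{\|A-F\|:\rank F<n\}$, and $\|A\|_{\mathfrak S_1}=\sum_ns_n(A)$.

\section{Determinants and the norms of negative powers}

This section contains the estimates behind part (i). For an operator $A$ put
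$$\Pi(A)=\prod_{n\geq1}\max(1,s_n(A))\in[1,\infty].$$
It follows from the definition of $s_n$ that $\Pi(P_{\mathcal M}A|_{\mathcal M})\leq\Pi(A)$, and that $\Pi(A\oplus W)=\Pi(A)$ if $\|W\|\leq1$.

If a matrix $A$ is similar to a unitary matrix, then $|\det A|=1$, so $\|A^{-1}\|\leq\Pi(A)$. The first lemma extends this to singular unitaries. It rests on their approximation by diagonal operators in the trace norm, an idea familiar from \cite{cp}.

\begin{lemma}\label{det}
Suppose $A$ is similar to a singular unitary operator. Then $\|A^{-1}\|\leq\Pi(A)$.
\end{lemma}

\begin{proof}
We may assume $\Pi(A)<\infty$. Write $A=ZWZ^{-1}$, where $W$ is a singular unitary operator with spectral measure $E$, and set $\kappa=\|Z\|\|Z^{-1}\|$. Fix $f\neq0$ and $0<\delta<\min(\|f\|,1/\kappa)$. By singularity, there are disjoint arcs $\Delta_1,\dots,\Delta_N$ of total length less than $\delta$ such that $f_\delta=\sum_jE(\Delta_j)f$ satisfies $\|f-f_\delta\|<\delta$. We may assume that all $E(\Delta_j)f$ are nonzero. Normalizing them, we get an orthonormal basis $v_1,\dots,v_N$ of a subspace $\mathcal N$ containing $f_\delta$. For any points $\zeta_j\in\Delta_j$ we have $\sum_j\|(W-\zeta_j)v_j\|<\delta$.

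Put $\mathcal M=Z\mathcal N$, $A_0=P_{\mathcal M}A|_{\mathcal M}$, and $Q=Z^{-1}P_{\mathcal M}Z$. Then $Q$ is a projection onto $\mathcal N$, $\|Q\|\leq\kappa$, and $A_0\approx QW|_{\mathcal N}$. Since
$$QWv_j=\zeta_jv_j+Q(W-\zeta_j)v_j,$$
we can write $QW|_{\mathcal N}=W_0(I+F)$, where $W_0$ is unitary and $\|F\|_{\mathfrak S_1}\leq\kappa\delta<1$. By Weyl's inequality, the moduli of the eigenvalues of $F$ have sum at most $\kappa\delta$. Hence
$$1-\kappa\delta\leq|\det A_0|=\prod_{n=1}^Ns_n(A_0)\leq s_N(A_0)\,\Pi(A).$$
Consequently,
$$\|AZf_\delta\|\geq\|A_0Zf_\delta\|\geq s_N(A_0)\|Zf_\delta\|\geq\frac{1-\kappa\delta}{\Pi(A)}\|Zf_\delta\|.$$
Letting $\delta\to0$, we obtain $\|Zf\|\leq\Pi(A)\|AZf\|$ for every $f$.
\end{proof}

For $\lambda\in\mathbb D$ and a power bounded $T$ put
\begin{equation}\label{mob}
b_\lambda(T)=(T-\lambda)(I-\overline\lambda T)^{-1}=-\lambda I+(1-|\lambda|^2)\sum_{n\geq1}\overline\lambda^{\,n-1}T^n .
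\end{equation}
The next lemma is a quantitative form of a similarity criterion of van Casteren \cite{vc}.

\begin{lemma}\label{cast}
Suppose $T$ is similar to a unitary operator, $M=\sup_{n\geq0}\|T^n\|$, and $\|b_\lambda(T)^{-1}\|\leq\Lambda$ for all $\lambda\in\mathbb D$. Then $\sup_{n\geq0}\|T^{-n}\|\leq M^2\Lambda$.
\end{lemma}

\begin{proof}
We have $\|(T-\lambda)^{-1}x\|\leq\Lambda\|(I-\overline\lambda T)^{-1}x\|$. Square this and integrate over the circle $|\lambda|=\rho<1$. By Parseval's identity,
$$\sum_{n\geq0}\rho^{2n}\|T^{-n-1}x\|^2\leq\Lambda^2\sum_{n\geq0}\rho^{2n}\|T^nx\|^2\leq\frac{\Lambda^2M^2\|x\|^2}{1-\rho^2}.$$
For $n\geq k\geq0$ we have $\|T^{-k}x\|\leq M\|T^{-n-1}x\|$. So the left side is at least $M^{-2}\rho^{2k}(1-\rho^2)^{-1}\|T^{-k}x\|^2$. It remains to let $\rho\to1$.
\end{proof}

\begin{theorem}\label{pos}
Suppose $M=\sup_{n\geq0}\|T^n\|<\infty$, $U$ is a singular unitary operator, $Y$ has dense range, and $YU=TY$. Suppose also that
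$$\Lambda=\sup_{\lambda\in\mathbb D}\Pi(b_\lambda(T))<\infty.$$
Then $T$ is similar to a singular unitary operator, and $\sup_{n\geq0}\|T^{-n}\|\leq M^2\Lambda$.
\end{theorem}

\begin{proof}
For $\varepsilon>0$ the vectors $Yf\oplus\varepsilon f$ form a closed invariant subspace of $T\oplus U$. The restriction $T_\varepsilon$ of $T\oplus U$ to this subspace is similar to $U$, and $\|T_\varepsilon^n\|\leq M$ for $n\geq0$. The operator $b_\lambda(U)$ is a singular unitary. The operator $b_\lambda(T_\varepsilon)$ is similar to it, and is a restriction of $b_\lambda(T)\oplus b_\lambda(U)$. By Lemma \ref{det},
$$\|b_\lambda(T_\varepsilon)^{-1}\|\leq\Pi(b_\lambda(T_\varepsilon))\leq\Lambda.$$
Lemma \ref{cast} now gives
$$\|Yf\|^2+\varepsilon^2\|f\|^2\leq(M^2\Lambda)^2\bigl(\|T^nYf\|^2+\varepsilon^2\|f\|^2\bigr),\qquad n\geq0.$$
Let $\varepsilon\to0$. As the range of $Y$ is dense, $\|x\|\leq M^2\Lambda\|T^nx\|$ for all $x$. The range of $T$ contains the range of $Y$. Thus $T$ is invertible, and the estimate follows.

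Hence $T$ is similar to a unitary operator $V$, and an operator with dense range intertwines $U$ with $V$. This operator intertwines their spectral measures too, so $V$ is singular.
\end{proof}

\begin{lemma}\label{finite}
Suppose $T=C+K$, $\|C\|\leq1$, $\rank K\leq r$, and $M=\sup_{n\geq0}\|T^n\|<\infty$. Then $\Pi(b_\lambda(T))\leq(2M+1)^r$ for all $\lambda\in\mathbb D$.
\end{lemma}

\begin{proof}
By \eqref{mob}, $\|b_\lambda(T)\|\leq|\lambda|+(1+|\lambda|)M\leq2M+1$. The operator $b_\lambda(C)$ is a contraction, and
$$b_\lambda(T)-b_\lambda(C)=(1-|\lambda|^2)(I-\overline\lambda T)^{-1}K(I-\overline\lambda C)^{-1}$$
has rank at most $r$. Therefore $s_n(b_\lambda(T))\leq1$ for $n>r$.
\end{proof}

\section{The singular part of a finite dimensional perturbation of a contraction}

Here no quasiaffine relation is assumed. The last assertion of the following theorem was proved for polynomially bounded operators by K\'erchy and van Neerven \cite{kvn}.

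\begin{theorem}\label{split}
Suppose $T$ is a power bounded finite dimensional perturbation of a contraction on $\mathcal H$. Then $\mathcal H$ is a direct sum of closed invariant subspaces $\mathcal H_s$ and $\mathcal H_a$ with the following properties. The operator $T_s=T|_{\mathcal H_s}$ is similar to a singular unitary operator. For $T_a=T|_{\mathcal H_a}$ and any singular unitary $U$, the equations $YU=T_aY$ and $XT_a=UX$ have only zero solutions.

If, in addition, $m(\sigma(T)\cap\mathbb T)=0$, then $T_a^n\to0$ and $T_a^{*n}\to0$ strongly.
\end{theorem}

\begin{proof}
Let $\mathcal H_s$ be the closed span of the ranges of all $Y$ such that $YU=TY$ for some singular unitary $U$. It is invariant for $T$. Countably many such ranges span it, so, after forming an orthogonal sum, one such $Y$ has range dense in $\mathcal H_s$. Being a compression of $T$, the operator $T_s$ is a finite dimensional perturbation of a contraction. By Theorem \ref{pos} and Lemma \ref{finite}, it is similar to a singular unitary operator.

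The complement is obtained by a standard averaging. Let $P$ be a Banach limit, taken in the weak operator topology, of the bounded sequence $T_s^{-n}P_{\mathcal H_s}T^n$. Then $P$ is a projection onto $\mathcal H_s$ and $PT=TP$. Put $\mathcal H_a=\ker P$.

If $YU=T_aY$, then the range of $Y$ lies in $\mathcal H_s\cap\mathcal H_a$, so $Y=0$. Suppose that $XT_a=UX$ and $X\neq0$. Then $X^*U^*=T_a^*X^*$. Applying the construction above to $T_a^*$, we find that $T_a^*$ is similar to an orthogonal sum with a nonzero singular unitary summand. The same then holds for $T_a$, contrary to what we just proved.

Finally, let $m(\sigma(T)\cap\mathbb T)=0$, and let $V$ be the isometric asymptote of $T_a$ \cite{ke}. Thus $V$ is an isometry, $\sigma(V)\subset\sigma(T_a)$, and $XT_a=VX$ for an operator $X$ such that $\|Xx\|^2$ is a Banach limit of $\|T_a^nx\|^2$. Since $m(\sigma(V)\cap\mathbb T)=0$, the isometry $V$ is a singular unitary operator, and so $X=0$. Therefore $\liminf_n\|T_a^nx\|=0$, and power boundedness gives $T_a^nx\to0$. The same argument applies to $T_a^*$.
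\end{proof}

\section{A one dimensional perturbation that is not polynomially bounded}

The example of this section is diagonal with respect to a conditional basis. Such operators are a known source of counterexamples, see \cite{lm}, \cite{klm}. The difficulty is to keep the perturbation one dimensional. For this we place the eigenvalues in clusters indexed by binary trees, and let the branches of each tree separate at very different scales. The configuration was suggested by the Cantor type examples for the two weight Hilbert transform \cite{lsu}.

For $l\geq1$ put $\Omega_l=\{j\in\mathbb N:2^l\leq j<2^{l+1}\}$. Let $\mathcal J_l$ consist of $\Omega_l$, its two halves, their halves, and so on, down to singletons. Put $\mathcal J=\bigcup_l\mathcal J_l$. For a finitely supported sequence $c=\{c_j\}_{j\geq2}$ set
$$A_J(c)=|J|^{-1/2}\sum_{j\in J}c_j,\qquad\|c\|_*^2=\sum_{J\in\mathcal J}|A_J(c)|^2,$$
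where $|J|$ is the cardinality of $J$. Sequences supported on different $\Omega_l$ are orthogonal in this norm, and $\|c\|_{\ell^2}\leq\|c\|_*$. If $c$ is supported on $\Omega_l$, then $\|c\|_*\leq\sqrt{l+1}\,\|c\|_{\ell^2}$. Hence, for such $c$ and any sequence $\gamma$,
\begin{equation}\label{crude}
\|\gamma c\|_*\leq\sqrt{l+1}\,\max_{j\in\Omega_l}|\gamma_j|\cdot\|c\|_*.
\end{equation}

\begin{lemma}\label{mult}
Suppose $\mathcal F\subset\mathcal J_l$ is a family of disjoint intervals, at most three of each length, and $\gamma=\sum_{J\in\mathcal F}\gamma_J1_J$ with $|\gamma_J|\leq1$. Then $\|\gamma c\|_*\leq6\|c\|_*$.
\end{lemma}

\begin{proof}
If $J'$ is contained in a member of $\mathcal F$, then $|A_{J'}(\gamma c)|\leq|A_{J'}(c)|$. For all other $J'$,
$$|A_{J'}(\gamma c)|\leq\sum_{J\in\mathcal F,\ J\subset J'}(|J|/|J'|)^{1/2}|A_J(c)|.$$
The matrix on the right has row sums at most $3a$ and column sums at most $a$, where $a=\sum_{k\geq0}2^{-k/2}$. By Schur's test, $\|\gamma c\|_*^2\leq(1+3a^2)\|c\|_*^2\leq36\|c\|_*^2$.
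\end{proof}

\begin{theorem}\label{one}
There exist an operator $T$ and a unitary operator $V$ such that $V-I$ is compact, $\rank(T-V)=1$, $\sup_{n\geq0}\|T^n\|\leq21$, and $T$ is not polynomially bounded.
\end{theorem}

\begin{proof}
\emph{Step 1: the eigenvalues.} For each $l$ we use a parameter $t=t_l\in(0,2^{-l}/100]$, to be fixed in Step 2. Order the intervals of $\mathcal J_l$ by increasing left end and, for equal left ends, by decreasing length. Let $\pi(J)\geq1$ be the number of $J$ in this order, and put $\delta_J=t^{2\pi(J)}$. For $j\in\Omega_l$, let $x_j$ be the sum of $\delta_J$ over all $J\in\mathcal J_l$ with $|J|>1$ whose right half contains $j$. Put $z_j=x_j+i\delta_{\{j\}}$ and $x_J=x_{\min J}$. Then
\begin{equation}\label{cluster}
|z_j-x_J|\leq2\delta_J\quad(j\in J),\qquad|z_j-x_J|\geq\frac{\delta_J}{2t^2}\quad(j\in\Omega_l\setminus J).
\end{equation}
Indeed, in the first case only subintervals of $J$ contribute to $z_j-x_J$, and none of them precedes $J$. In the second case let $J'$ be the smallest interval of $\mathcal J_l$ containing $J$ and $j$. Then $x_j-x_J$ equals $\pm\delta_{J'}$ plus terms coming from proper subintervals of $J'$. So $|x_j-x_J|\geq\delta_{J'}/2$, while $\pi(J')<\pi(J)$.

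For $j\in\Omega_l$ and $J\in\mathcal J_l$ define
\begin{gather*}
\lambda_j=\exp\bigl(i(2^{-l}+z_j)\bigr)\in\mathbb D,\qquad a_j=2^{-l},\\
\zeta_J=\exp\bigl(i(2^{-l}+x_J-\delta_J/t)\bigr)\in\mathbb T,\qquad w_J=-i\,2^l|J|^{-1/2}\zeta_J\delta_J/t.
\end{gather*}
Note that $\sum_{j\geq2}a_j^2=1$.

\emph{Step 2: the eigenvectors.} For all $j\geq2$ and $J\in\mathcal J$ put
$$v_j(J)=\frac{a_jw_J}{\zeta_J-\lambda_j}.$$
Fix $l$ and $J\in\mathcal J_l$, and let $t=t_l\to0$. For $j\in\Omega_l$ we have
$$v_j(J)=|J|^{-1/2}\frac{-i\delta_J/t}{1-\exp\bigl(i(z_j-x_J+\delta_J/t)\bigr)}\longrightarrow|J|^{-1/2}1_J(j)$$
by \eqref{cluster}. For $j\notin\Omega_l$, the bounds $t_k\leq2^{-k}/100$ imply that the arguments of $\zeta_J$ and $\lambda_j$ differ by at least $2^{-l}/4$. So $|\zeta_J-\lambda_j|\geq2^{-l}/8$, and
$$\sum_{j\notin\Omega_l}|v_j(J)|^2\leq64\cdot4^l|w_J|^2\to0$$
uniformly with respect to the other parameters $t_k$. We can therefore choose $t_1,t_2,\dots$ successively so small that $w=\{w_J\}\in\ell^2(\mathcal J)$,
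\begin{equation}\label{hs}
\sum_{J\in\mathcal J}\sum_{j\geq2}\bigl|v_j(J)-|J|^{-1/2}1_J(j)\bigr|^2\leq\frac14,
\end{equation}
and
\begin{equation}\label{lac}
1-|\lambda_{j+1}|\leq\tfrac12(1-|\lambda_j|),\qquad j\geq2.
\end{equation}
By \eqref{hs}, $v_j\in\ell^2(\mathcal J)$ and
\begin{equation}\label{equiv}
\tfrac12\|c\|_*\leq\Bigl\|\sum_jc_jv_j\Bigr\|\leq\tfrac32\|c\|_*.
\end{equation}

Let $\mathcal H$ be the closed span of the $v_j$, and define $Tv_j=\lambda_jv_j$. On $\Omega_l$ we have $|\lambda_j^{\pm1}-1|=O(2^{-l})$. By \eqref{crude} and \eqref{equiv}, $T$ extends to an invertible operator on $\mathcal H$, and $T-I$ is compact.

\emph{Step 3: the perturbation is one dimensional.} Let $W$ be the unitary operator of multiplication by $\{\zeta_J\}$ in $\ell^2(\mathcal J)$. Then $(W-\lambda_j)v_j=a_jw$. By \eqref{equiv}, the formula $\varphi(\sum c_jv_j)=\sum a_jc_j$ defines a bounded nonzero functional on $\mathcal H$, and
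$$Tx=Wx-\varphi(x)w,\qquad x\in\mathcal H.$$
So $T$ is isometric on the hyperplane $\ker\varphi$. As $T$ is invertible, the image is a hyperplane of $\mathcal H$ too. Thus $T|_{\ker\varphi}$ extends to a unitary operator $V$ on $\mathcal H$. We have $\rank(T-V)\leq1$, and $V-I$ is compact. Since $|\lambda_j|<1$, $T\neq V$.

\emph{Step 4: power boundedness.} Fix $n\geq0$ and $l$. Call $J\in\mathcal J_l$ \emph{small} if $n\delta_J\leq t$. The small intervals form a final segment of our order, and subintervals of small intervals are small.

Consider the intervals that are not small but contain a small one. No two of them are disjoint: otherwise all subintervals of the left one would precede the right one, and none would be small. So there is at most one such interval of each length. Consequently, there are at most two maximal small intervals of each length. On a small interval $J$ we have $|e^{inz_j}-e^{inx_J}|\leq2t$, by \eqref{cluster}.

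A point $j\in\Omega_l$ lies in no small interval exactly when $n\delta_{\{j\}}>t$. For all such $j$ except the last one, $n\delta_{\{j\}}>1/t$, whence $|\lambda_j^n|\leq e^{-1/t}\leq t$. Let $\mathcal F$ consist of the maximal small intervals and this last singleton, if there is one. Then the sequence $\{\lambda_j^n\}_{j\in\Omega_l}$ differs by at most $2t$ at each point from a sequence $\gamma$ as in Lemma \ref{mult}. Since $2t\sqrt{l+1}\leq1$, that lemma and \eqref{crude} show that multiplication by $\{\lambda_j^n\}$ has norm at most $7$ for $\|\cdot\|_*$. By \eqref{equiv}, $\|T^n\|\leq21$.

\emph{Step 5: failure of polynomial boundedness.} By \eqref{lac}, $\{\lambda_j\}$ is an interpolating sequence for $H^\infty$ \cite[Chapter 9]{d}. Take $F\in H^\infty$ with $F(\lambda_j)=(-1)^j$ for all $j$. Its Fej\'er means are uniformly bounded and converge to $F$ in $\mathbb D$. So, if $T$ were polynomially bounded, multiplication by $\{(-1)^j\}$ would be bounded for $\|\cdot\|_*$. However,
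$$\bigl\|\{(-1)^j1_{\Omega_l}(j)\}\bigr\|_*^2=2^l\qquad\text{and}\qquad\|1_{\Omega_l}\|_*^2=(l+1)2^l.\qedhere$$
\end{proof}

\section{Concentration of densities by power bounded matrices}

By a \emph{density} we mean a continuous function $h\geq0$ on $\mathbb T$ with $\int h\dd m=1$. We will replace $h$ by a density $h'$ with very small support, so that the moments of $h'-h$ are, up to a small error, small matrix coefficients of a power bounded matrix $R$. The essential point is that the bounds for $R^*R-I$ do not depend on how small the new support is. The construction combines a conditional basis with widely separated time scales, a device that goes back to \cite{f}.

\begin{lemma}\label{basis}
There is a constant $B\geq1$ with the following property. For every $\varepsilon>0$ there exists a Hilbert space $\mathcal E$ of even dimension $d$, with a basis $e_1,\dots,e_d$ and biorthogonal basis $e_1^*,\dots,e_d^*$, such that
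$$\Bigl\|\sum_{j\geq i}(\cdot,e_j^*)e_j\Bigr\|\leq B\quad(1\leq i\leq d),\qquad\frac2d\Bigl\|\sum_je_j\Bigr\|\,\Bigl\|\sum_j(-1)^je_j^*\Bigr\|<\varepsilon.$$
\end{lemma}

\begin{proof}
By Babenko's theorem \cite{bab}, the Fourier partial sum operators are uniformly bounded in $L^2((-\pi,\pi),|t|^{1/2}\mathrm dt)$. Let $\mathcal E$ be the span of $e_j=e^{ijt}$, $1\leq j\leq d$, in this space. The function $D(t)=\sum_{j=1}^de^{ijt}$ satisfies $|D(t)|\leq\min(d,\pi/|t|)$ for $|t|\leq\pi$. Hence $\|\sum_je_j\|^2=O(d^{1/2})$. By the Cauchy--Schwarz inequality,
$$\Bigl\|\sum_j(-1)^je_j^*\Bigr\|^2\leq\int_{-\pi}^\pi|D(t+\pi)|^2|t|^{-1/2}\dd t=O(d).$$
It suffices to take $d$ large.
\end{proof}

Fix such a space $\mathcal E$, numbers $\rho_1,\dots,\rho_d\in(0,1)$, and positive integers $N_1,\dots,N_d$. Put $\Delta_j=[-N_j,N_j)\cap\mathbb Z$, and regard $\ell^2(\Delta_j)$ as a subspace of $\ell^2(\mathbb Z)$. Define a damped cyclic shift $S_j$ on $\ell^2(\Delta_j)$ by
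$$(S_jg)(k)=g(k-1)\quad(-N_j<k<N_j),\qquad(S_jg)(-N_j)=\rho_jg(N_j-1).$$
Then $\|S_j\|\leq1$ and $S_j^{2N_j}=\rho_jI$. Therefore, starting from any $N_1$, we can arrange that
\begin{equation}\label{scales}
N_{j+1}\geq2N_j,\qquad\|S_j^n\|\leq1/d\ \text{ for }n\geq N_{j+1}\qquad(1\leq j<d).
\end{equation}
Let $\mathcal X\subset\ell^2(\mathbb Z)\otimes\mathcal E=\ell^2(\mathbb Z,\mathcal E)$ consist of all $f=\sum_jf_j\otimes e_j$ with $f_j\in\ell^2(\Delta_j)$. Define $S$ on $\mathcal X$ by $Sf=\sum_jS_jf_j\otimes e_j$.

\begin{lemma}\label{loops}
Suppose \eqref{scales} holds. Then $\sup_{n\geq0}\|S^n\|\leq7B$. The Hermitian form $\|Sf\|^2-\|f\|^2$ has rank at most $2d^2$, and
\begin{equation}\label{defect}
\bigl|\|Sf\|^2-\|f\|^2\bigr|\leq c_0\max_{j,k}|f_j(k)|^2,
\end{equation}
where $c_0=2d(\sum_j\|e_j\|)^2$.
\end{lemma}

\begin{proof}
The coordinate projections of $\mathcal E$ have norm at most $2B$. Hence $\|S_j^nf_j\otimes e_j\|\leq2B\|S_j^n\|\|f\|$. Fix $n\geq1$, and let $p$ be the number of indices $j$ with $N_j<n$. By \eqref{scales}, the terms of $S^nf$ with $j<p$ contribute at most $2B\|f\|$ in total. The term with $j=p$, if $p\geq1$, contributes at most $2B\|f\|$.

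For $j>p$ we have $n\leq N_j$, and so
$$(S_j^nf_j)(k)=1_{\Delta_j}(k)f_j(k-n)+\rho_j1_{[-N_j,\,n-N_j)}(k)f_j(k-n+2N_j).$$
Multiply by $e_j$ and sum over $j>p$. The sets $\Delta_j$ increase with $j$. So, at each $k$, the first summands add up either to zero or to the image of $f(k-n)$ under one of the projections in Lemma \ref{basis}. They contribute at most $B\|f\|$. The second summand with index $j$ is supported on $[-N_j,n-N_j)$, and its norm is at most $2B\|1_{[N_j-n,N_j)}f\|$. Since $N_{j+1}\geq2N_j$ and $n\leq N_j$, each of these two families of intervals is disjoint. So the second summands contribute at most $2B\|f\|$. Altogether, $\|S^n\|\leq7B$.

Next, $(Sf)(k)=f(k-1)$ unless $k$ is one of the $2d$ numbers $\pm N_i$. Thus
$$\|Sf\|^2-\|f\|^2=\sum_{k=\pm N_1,\dots,\pm N_d}\bigl(\|(Sf)(k)\|^2-\|f(k-1)\|^2\bigr).$$
This form depends only on the $2d^2$ numbers $f_j(\pm N_i-1)$, and \eqref{defect} follows.
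\end{proof}

The following proposition is the goal of this section. We put $M_0=7B$.

\begin{proposition}\label{step}
For every $\varepsilon\in(0,1)$ there exist $r(\varepsilon)\in\mathbb N$ and $c(\varepsilon)>0$ with the following property. Suppose $h$ is a density and $\delta>0$. Then there exist a density $h'$, an operator $R$ on a finite dimensional Hilbert space, vectors $x$, $y$, and $q\in L^1(m)$ such that

{\rm(a)} $\supp h'\subset\supp h$ and $m(\supp h')\leq\delta$;

{\rm(b)} $\sup_{n\geq0}\|R^n\|\leq M_0$;

{\rm(c)} $\rank(R^*R-I)\leq r(\varepsilon)$ and $\|R^*R-I\|\leq c(\varepsilon)\,m(\supp h)$;

{\rm(d)} $\|x\|\|y\|\leq\varepsilon$, $\|q\|_{L^1}\leq\varepsilon$, and
$$\int z^n(h'-h)\dd m=(R^nx,y)+\int z^nq\dd m,\qquad n\geq0.$$
\end{proposition}

\begin{proof}
Take $\mathcal E$ from Lemma \ref{basis}. It depends only on $\varepsilon$. Let
$$\omega_\lambda(z)=\frac{1-|\lambda|^2}{|z-\lambda|^2},\qquad\lambda\in\mathbb D,\ z\in\mathbb T,$$
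be the Poisson kernel, so that $\int z^n\omega_\lambda\dd m=\lambda^n$ for $n\geq0$.

For odd $j$ put $\rho_j=\varepsilon/8$ and $\psi_j=1$. For even $j$ choose $\rho_j\in(1/2,1)$ and a density $\psi_j$ such that $m(\supp\psi_j)\leq\delta/d$ and
\begin{equation}\label{peak}
\|\omega_{\rho_j}-\psi_j\|_{L^1}\leq\varepsilon/4.
\end{equation}
To do this, take $\rho_j$ close to $1$, multiply $\omega_{\rho_j}$ by a continuous cutoff near the point $1$, and normalize. Inequality \eqref{peak} holds for odd $j$ as well, because $\|\omega_\rho-1\|_{L^2}\leq2\rho$ for $\rho\leq1/2$. Choose the $N_j$ as in \eqref{scales}. All limits below are taken as $N_1\to\infty$, and we show that any sufficiently large $N_1$ will do.

\emph{The operator.} Let $G_j$ be the group of roots of unity of order $2N_j$, and let $\beta_j=\rho_j^{1/(2N_j)}$. For $\zeta\in G_j$, the sequence $u_{j,\zeta}(k)=(\beta_j\zeta)^{-k}$, $k\in\Delta_j$, is an eigenvector of $S_j$ with eigenvalue $\beta_j\zeta$. Let $\mathcal Y_j$ be the span of the $u_{j,\zeta}$ with $\zeta\in G_j\cap\supp h$, and let $n_j=\dim\mathcal Y_j$. Define $R$ as the restriction of $S$ to the invariant subspace $\mathcal Y=\sum_j\mathcal Y_j\otimes e_j$. Lemma \ref{loops} gives (b), and the rank bound in (c) with $r(\varepsilon)=2d^2$.

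On $\Delta_j$ we have $\rho_j^{1/2}\leq\beta_j^{\pm k}\leq\rho_j^{-1/2}$. So, for $g=\sum_\zeta c_\zeta u_{j,\zeta}\in\mathcal Y_j$,
$$|g(k)|^2\leq\rho_j^{-1}n_j\sum_\zeta|c_\zeta|^2,\qquad\|g\|^2\geq2N_j\rho_j\sum_\zeta|c_\zeta|^2.$$
Since $\supp h$ is closed and has positive measure, $n_j/(2N_j)\leq2m(\supp h)$ for large $N_1$. Also $\rho_j\geq\varepsilon/8$ and $\|f_j\|\leq\|e_j^*\|\|f\|$. Hence
$$|f_j(k)|^2\leq128\,\varepsilon^{-2}\|e_j^*\|^2\,m(\supp h)\,\|f\|^2,\qquad f\in\mathcal Y.$$
Together with \eqref{defect}, this proves (c) with $c(\varepsilon)=128\,\varepsilon^{-2}c_0\max_j\|e_j^*\|^2$.

\emph{The vectors.} Put $\phi=\sqrt h$, and for $k\in\Delta_j$ put
$$\gamma_j(k)=\frac1{2N_j}\sum_{\zeta\in G_j}\phi(\zeta)\zeta^{-k},\qquad g_j(k)=\beta_j^{-k}\gamma_j(k),\qquad g'_j(k)=\beta_j^k\gamma_j(k).$$
Then $g_j\in\mathcal Y_j$. By the convergence of Riemann sums, $\gamma_j(k)\to\widehat\phi(k)$ for each $k$, and
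$$\|\gamma_j\|^2=\frac1{2N_j}\sum_{\zeta\in G_j}h(\zeta)\to1=\|\widehat\phi\|^2.$$
Thus $\gamma_j\to\widehat\phi$ in $\ell^2(\mathbb Z)$. The factors $\beta_j^{\pm k}$ are uniformly bounded on $\Delta_j$ and tend to $1$ for each $k$. So $g_j$ and $g'_j$ tend to $\widehat\phi$ in $\ell^2(\mathbb Z)$ too. Define
$$x=\sum_jg_j\otimes e_j,\qquad y=P_{\mathcal Y}\Bigl(\frac2d\sum_j(-1)^jg'_j\otimes e_j^*\Bigr).$$
By Lemma \ref{basis}, $\|x\|\|y\|\leq\varepsilon$ for large $N_1$. Orthogonality of characters gives $(u_{j,\zeta},g'_j)=\phi(\zeta)$. Therefore, for $n\geq0$,
$$(S_j^ng_j,g'_j)=\frac1{2N_j}\sum_{\zeta\in G_j}h(\zeta)(\beta_j\zeta)^n=\int z^nH_j\dd m,$$
where $H_j=(2N_j)^{-1}\sum_{\zeta\in G_j}h(\zeta)\omega_{\beta_j\zeta}$. Hence
\begin{equation}\label{coef}
(R^nx,y)=\int z^n\,\frac2d\sum_j(-1)^jH_j\dd m,\qquad n\geq0.
\end{equation}

\emph{The new density.} Comparison of Fourier coefficients shows that
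$$\frac1{2N_j}\sum_{\zeta\in G_j}\omega_{\beta_j\zeta}(z)=\omega_{\rho_j}(z^{2N_j}).$$
Since $\beta_j\to1$ and $h$ is uniformly continuous, it follows that
$$\|H_j-h\,\omega_{\rho_j}(z^{2N_j})\|_{L^1}\leq\max_{\zeta\in\mathbb T}\int|h(\zeta)-h|\,\omega_{\beta_j\zeta}\dd m\to0.$$
For continuous $F$ we have $\int hF(z^N)\dd m\to\int F\dd m$ as $N\to\infty$, as one sees by approximating $F$ with trigonometric polynomials. Thus, by \eqref{peak},
\begin{equation}\label{close}
\limsup\|H_j-h\,\psi_j(z^{2N_j})\|_{L^1}\leq\varepsilon/4.
\end{equation}
Moreover, the function $h''=\frac2d\sum_{j\text{ even}}h\,\psi_j(z^{2N_j})$ satisfies $\int h''\dd m\to1$. Put
$$h'=\frac{h''}{\int h''\dd m},\qquad q=h'-h-\frac2d\sum_j(-1)^jH_j.$$
Then (a) holds, and \eqref{coef} gives the identity in (d). Finally,
$$h''-h=\frac2d\sum_j(-1)^jh\,\psi_j(z^{2N_j}),$$
so \eqref{close} yields $\limsup\|q\|_{L^1}\leq\varepsilon/2$.
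\end{proof}

\section{Passing to operators similar to singular unitaries}

We first turn a singular matrix coefficient into an operator similar to a singular unitary. The norm used in the proof is the sum of two Hilbertian norms, in the sense of interpolation theory.

\begin{lemma}\label{quot}
Suppose $\mu$ is a singular probability measure on $\mathbb T$, $\sup_{n\geq0}\|R^n\|\leq M$, and $D=R^*R-I$ is of trace class. Suppose further that $N\in\mathbb N$, $\eta>0$, and $x$, $y$ are vectors such that $\|x\|\|y\|\leq\eta$ and
$$(R^nx,y)=\int z^{n+N}\dd\mu,\qquad n\geq0.$$
Then there exists $T\approx U_\mu$ such that $\sup_{n\geq0}\|T^n\|\leq M$, $\|T^{-N}\|\geq1/(2\eta)$, and
$$\|TT^*-I\|\leq\|D\|_{\mathfrak S_1},\qquad s_{n+1}(TT^*-I)\leq s_n(D)\quad(n\geq1).$$
\end{lemma}

\begin{proof}
We may assume $\|x\|\leq1$ and $\|y\|\leq\eta$. Let $R_1$ be the restriction of $R\oplus U_\mu\oplus U_\mu$ to its invariant subspace
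$$\mathcal M=\clos\{p(R)x\oplus p:\ p\text{ is a polynomial}\}\oplus L^2(\mu).$$
Define $\Phi\colon\mathcal M\to L^2(\mu)$ by $\Phi(u\oplus v\oplus w)=v+\eta w$. It is onto, and $\Phi R_1=U_\mu\Phi$. Put
$$\mathcal M_0=\mathcal M\ominus\ker\Phi,\qquad T=P_{\mathcal M_0}R_1|_{\mathcal M_0}.$$
Then $\Phi|_{\mathcal M_0}$ is invertible and intertwines $T$ with $U_\mu$. Since $\ker\Phi$ is invariant for $R_1$, we have $T^*=R_1^*|_{\mathcal M_0}$. In particular, $\|T^n\|\leq M$ for $n\geq0$.

For $\xi=u\oplus v\oplus w\in\mathcal M$ the hypothesis gives $\int z^Nv\dd\mu=(u,y)$. Hence
$$\Bigl|\int z^N\Phi\xi\dd\mu\Bigr|\leq\eta(\|u\|+\|w\|)\leq\sqrt2\,\eta\|\xi\|.$$
The vector $\xi_0=P_{\mathcal M_0}(x\oplus1\oplus0)$ satisfies $\|\xi_0\|\leq\sqrt2$ and $\Phi\xi_0=1$. So $\Phi T^{-N}\xi_0=z^{-N}$, and taking $\xi=T^{-N}\xi_0$ above gives $1\leq2\eta\|T^{-N}\|$.

It remains to estimate $TT^*-I$. The operator $R_1^*R_1-I$ is a compression of $D\oplus0\oplus0$. Let $R_1=W|R_1|$ be the polar decomposition. Then
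$$R_1R_1^*-I=W(R_1^*R_1-I)W^*-P_{\ker R_1^*}.$$
Here $\dim\ker R_1^*\leq1$, because $R_1$ is an orthogonal sum of a cyclic operator and a unitary one. Compressing to $\mathcal M_0$, we obtain
$$TT^*-I=A-F,\qquad A=A^*,\quad s_n(A)\leq s_n(D),\quad F\geq0,\quad\rank F\leq1.$$
Thus $s_{n+1}(TT^*-I)\leq s_n(D)$. Furthermore, $TT^*\leq I+A$, so $s_n(T)^2\leq1+s_n(D)$ by the minimax principle. Lemma \ref{det} gives $\|T^{-1}\|^2\leq\exp\|D\|_{\mathfrak S_1}$. Therefore
$$(1-\|D\|_{\mathfrak S_1})I\leq TT^*\leq(1+\|D\|)I,$$
which finishes the proof.
\end{proof}

\begin{proposition}\label{block}
Suppose $\Gamma\subset\mathbb T$ is a closed arc, $L>0$, and $\tau_1\geq\tau_2\geq\dots>0$. Then there exist a probability measure $\mu$ with $\supp\mu\subset\Gamma$ and $m(\supp\mu)=0$, and an operator $T\approx U_\mu$, such that
$$\sup_{n\geq0}\|T^n\|\leq M_0,\qquad\sup_{n\geq0}\|T^{-n}\|\geq L,\qquad s_n(TT^*-I)\leq\tau_n\quad(n\geq1).$$
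\end{proposition}

\begin{proof}
Fix $0<\varepsilon<\min(1,1/(6M_0L))$. In the notation of Proposition \ref{step}, put $\varepsilon_k=2^{-k}\varepsilon$, $r_k=r(\varepsilon_k)$, $c_k=c(\varepsilon_k)$, and
$$\theta_k=\min\bigl(\tau_{1+r_1+\dots+r_k},\ 2^{-k}\tau_1/r_k\bigr),\qquad\delta_k=\min(\theta_k/c_k,\ 1/k),\qquad k\geq1.$$
All these numbers are fixed before any density is chosen.

Take a density $h_1$ with $\supp h_1\subset\Gamma$ and $m(\supp h_1)\leq\delta_1$. Given $h_k$, apply Proposition \ref{step} with $\varepsilon_k$, $h_k$, and $\delta_{k+1}$. This produces $h_{k+1}$, $R_k$, $x_k$, $y_k$, and $q_k$. We normalize so that $\|x_k\|=\|y_k\|$. By (a) and (c),
\begin{equation}\label{ranks}
\rank(R_k^*R_k-I)\leq r_k,\qquad\|R_k^*R_k-I\|\leq\theta_k.
\end{equation}

Let $\mu$ be a weak-star limit point of the measures $h_k\dd m$. It is a probability measure supported on the closed null set $\bigcap_k\supp h_k$. Summing the identities (d), we get absolutely convergent series and
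$$\int z^n\dd\mu=\sum_{k\geq1}(R_k^nx_k,y_k)+\int z^n\Bigl(h_1+\sum_{k\geq1}q_k\Bigr)\dd m,\qquad n\geq0.$$
Choose a trigonometric polynomial $g$ with $\|h_1-g\|_{L^1}\leq\varepsilon$, and let $N>\deg g$. Write
$$h_1-g+\sum_{k\geq1}q_k=x_0\overline{y_0},\qquad x_0,y_0\in L^2(m),\quad\|x_0\|^2=\|y_0\|^2\leq2\varepsilon.$$
Put $R=U_m\oplus\bigoplus_{k\geq1}R_k$, $x=\bigoplus_{k\geq0}x_k$, and $y=R^{*N}\bigoplus_{k\geq0}y_k$. Then $\|R^n\|\leq M_0$ for $n\geq0$, and $\|x\|\|y\|\leq3M_0\varepsilon$. Since $\int z^{n+N}g\dd m=0$, we have
$$(R^nx,y)=\int z^{n+N}\dd\mu,\qquad n\geq0.$$

Let $D=R^*R-I$. By \eqref{ranks}, $\|D\|_{\mathfrak S_1}\leq\sum_kr_k\theta_k\leq\tau_1$. If $r_1+\dots+r_{k-1}<n\leq r_1+\dots+r_k$, then $s_n(D)\leq\sup_{i\geq k}\theta_i\leq\tau_{n+1}$. Now apply Lemma \ref{quot} with $\eta=3M_0\varepsilon$.
\end{proof}

\medskip

{\bf Proof of Main Theorem.} (i) Passing to adjoints if necessary, we may assume that $U\prec T$. By Theorem \ref{pos} and Lemma \ref{finite}, the stated estimate holds and $T$ is similar to a unitary operator $V$. Since $U\prec V$, the operators $U$ and $V$ are unitarily equivalent. So $T\approx U$.

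(ii) We may assume that $\alpha_n$ decreases to $0$. Split $\mathbb N$ into infinite sets $\{n_{l,1}<n_{l,2}<\dots\}$, $l\geq1$. Choose disjoint closed arcs $\Gamma_l$ which accumulate only at the point $1$. Apply Proposition \ref{block} with $\Gamma=\Gamma_l$, $L=l$, and $\tau_j=\alpha_{n_{l,j}}$. Denote the resulting measures and operators by $\mu_l$ and $T_l$, and put
$$T=\bigoplus_lT_l,\qquad U=\bigoplus_lU_{\mu_l}.$$
The operator $U$ is cyclic. Its spectrum is the null set $\{1\}\cup\bigcup_l\supp\mu_l$. The operator $T$ is power bounded, with bound $M_0$. If $Z_l$ is invertible and $Z_lT_l=U_{\mu_l}Z_l$, then the operators $\bigoplus_lZ_l/\|Z_l\|$ and $\bigoplus_lZ_l^{-1}/\|Z_l^{-1}\|$ show that $T\sim U$.

Since $\sup_{n\geq0}\|T_l^{-n}\|\geq l$, the operator $T$ is not similar to a unitary operator. By part (i) with $r=0$, it is not similar to a contraction either.

Write $T_l=(T_lT_l^*)^{1/2}V_l$ with $V_l$ unitary, and put $K_l=T_l-V_l$. The inequality $|\sqrt t-1|\leq|t-1|$ gives
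$$s_j(K_l)\leq s_j(T_lT_l^*-I)\leq\alpha_{n_{l,j}}.$$
Hence $K=\bigoplus_lK_l$ is compact and $s_n(K)\leq\alpha_n$ for all $n$. The essential spectrum of $V_l$ equals that of $T_l$, and so it lies in $\supp\mu_l$. The rest of $\sigma(V_l)$ is at most countable. Thus $V=\bigoplus_lV_l$ is a singular unitary operator, and $T=V+K$.

(iii) This is Theorem \ref{one}, since a unitary operator $V$ with compact $V-I$ has pure point spectrum. \qed

\begin{remark}
The perturbations in Proposition \ref{block} are allowed to have infinite rank. So the construction does not show that the bound in part (i) must grow with $r$ when $M$ is fixed. We do not know the optimal dependence on $r$.
\end{remark}

\end{document}
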